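\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Ch}{Ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title[Optimal decay of generalized Wannier functions]{Generalized Wannier functions with the optimal rate of decay for non-periodic systems in two dimensions and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orthonormal basis of the Fermi projection of an insulator cannot decay at a higher exponential rate than the kernel of the projection. For non-crystalline materials, Cornean, Nenciu and Nenciu showed that this rate is attained in one dimension. In higher dimensions, the existence theorems of Stubbs--Watson--Lu, Lu--Stubbs and Bols give an unspecified positive rate. We prove that, in every dimension $d$ and without periodicity, a Fermi projection which has any localized orthonormal basis has one which attains the rate of the projection, in all directions at once. In two dimensions the only condition is that the Chern number vanishes. We also settle the endpoint: for $d\ge2$, a bound $Ce^{-\gamma r}(1+r)^{-s}$ on such a projection always passes to a basis if and only if $s>(d+1)/2$.
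\end{abstract}

\maketitle

\section{Introduction}

For independent electrons, the ground state of an insulator is encoded in a single operator, the Fermi projection $P$. A spectral gap makes its kernel decay exponentially,
\begin{equation}\label{eq:P}
|P(x,y)|\le C_P\,e^{-\gamma|x-y|},
\end{equation}
and the best value of $\gamma$ is a physical characteristic of the material. A generalized Wannier basis is an orthonormal basis $\{\psi_j\}$ of $\range(P)$ whose elements are concentrated near points $a_j$. Such bases are truncated in space to build tight-binding models and linear scaling algorithms, and the truncation error is governed by their rate of decay. Since $P=\sum_j|\psi_j\ra\la\psi_j|$, that rate cannot exceed the rate of $P$. The question is whether it can equal it.

For materials which are not periodic, the following is known.
\begin{itemize}
\item In one dimension, the eigenfunctions of $PXP$, where $X$ is the position operator, form an exponentially localized basis \cite{Kiv,NN}. They decay at every rate below that of $P$, and this remains true for quasi one-dimensional systems \cite{CNN}.
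\item In two dimensions, Stubbs, Watson and Lu \cite{SWL} constructed an exponentially localized basis when $PXP$ has uniform spectral gaps. Each further dimension requires a further gap assumption. Their rate has to be small enough for several Neumann series to converge, and it depends on the gaps of $PXP$.
\item Lu and Stubbs \cite{LS1} replaced the gap assumption in two dimensions by the existence of a basis with sufficient algebraic decay. Bols \cite{Bols} recently proved that on the lattice $\Z^2$ an exponentially localized basis exists exactly when the Chern number vanishes. He also showed that on $\Z^d$ rapid decay can be upgraded to exponential decay. These theorems again provide some positive rate.
\end{itemize}

In this work we show that the rate of $P$ is attained in every dimension. The only hypothesis is that some localized basis exists, which is clearly necessary. We then ask whether the bound on $P$ passes to the basis with no loss at all. For \eqref{eq:P} itself the answer is no, and we find the exact range of power-law prefactors for which it is yes.

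\subsection{Paper Organization}
Section \ref{sec:idea} describes the method and states the results. Open questions and related literature follow in Sections \ref{sec:outlook} and \ref{sec:previous}. Notation is fixed in Section \ref{sec:notation}. In Section \ref{sec:precise} we reduce the main theorem to three lemmas, which are proved in Sections \ref{sec:start}, \ref{sec:oka} and \ref{sec:ortho}. Sections \ref{sec:above} and \ref{sec:below} treat the endpoint. Section \ref{sec:2d} specializes to two dimensions, and Section \ref{sec:general} covers symmetric, finite and discrete models.

\subsection{The Oka--Grauert--Bost Idea and the Main Theorem}\label{sec:idea}
Exponential decay of an operator $T$ can be measured by the set of $\xi\in\R^d$ for which the tilted operator $e^{\xi\cdot X}Te^{-\xi\cdot X}$ is bounded. For the Fermi projection, the interior of this set is a symmetric convex region $\Omega(P)$, which contains the ball $\{|\xi|<\gamma\}$ (see Definition \ref{def:region}).

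The usual way to improve a basis is to truncate it, apply $P$, and multiply by the inverse square root of the Gram matrix. The first two steps give functions which decay like $P$. The third can lose the rate, because the tilted Gram matrix is only known to be invertible for small $\xi$.

For a crystal, $\xi$ is the imaginary part of the quasi-momentum, and the Oka--Grauert principle \cite{Gra,Car} produces a holomorphic frame over the whole complex tube. Without periodicity there is no quasi-momentum, but the variable $\xi$ survives, and Bost \cite{Bost} showed that an Oka principle survives with it. One solves the problem near each value of $\xi$ and glues the solutions. This gives a non-orthogonal basis which, together with its dual basis, has the optimal rate. We orthonormalize it by a sequence of Cholesky-type factorizations, one for each pair of opposite faces of a polytope in $\Omega(P)$. A reflection argument shows that these factors keep the rate. Exhausting $\Omega(P)$ by polytopes then gives a single basis.

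\begin{theorem}[Main Theorem]\label{th:main}
Let $d\ge1$, and let $P$ be an orthogonal projector on $L^2(\R^d)$ satisfying \eqref{eq:P}. Suppose that $\range(P)$ has an orthonormal basis $\{\varphi_j\}_{j\in\cJ}$, with centers $a_j\in\R^d$, such that
\begin{equation}\label{eq:moment}
\sup_j\int(1+|x-a_j|)^{2\sigma}|\varphi_j(x)|^2\,dx<\infty\qquad\text{for some }\sigma>d/2.
\end{equation}
Then for every $\varepsilon>0$ there is an orthonormal basis $\{\psi_j\}_{j\in\cJ}$ of $\range(P)$, with $\sup_j\|\psi_j-\varphi_j\|\le\varepsilon$, which has the following properties.
\begin{enumerate}
\item For every $\gamma'<\gamma$ there is a constant $C_{\gamma'}$ such that
\[
|\psi_j(x)|\le C_{\gamma'}\,e^{-\gamma'|x-a_j|}\qquad\text{for all $j$ and almost all $x$}.
\]
\item For every $\xi\in\Omega(P)$,
\begin{equation}\label{eq:directional}
\sup_j\int e^{2|\xi\cdot(x-a_j)|}\,|\psi_j(x)|^2\,dx<\infty .
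\end{equation}
\end{enumerate}
Property (2) is optimal. If any orthonormal basis of $\range(P)$, with any centers, satisfies \eqref{eq:directional} for all $\xi$ in an open set $\Omega$, then $\Omega\subseteq\Omega(P)$.
\end{theorem}

Under the hypotheses of \cite[Theorem 1.1]{SWL}, we may take for $\{\varphi_j\}$ the basis constructed there. An arbitrarily small change of that basis therefore has the optimal rate. The case $\Omega(P)=\R^d$ is included: if $P$ decays faster than every exponential, so do the $\psi_j$.

Property (1) says that $|\psi_j(x)|\le Ce^{-\gamma r+o(r)}$, where $r=|x-a_j|$. The next theorem determines when the term $o(r)$ can be dropped.

\begin{theorem}\label{th:end}
Let $\gamma>0$, $s\ge0$ and $w(x)=e^{-\gamma|x|}(1+|x|)^{-s}$. Consider the projectors which satisfy the hypotheses of Theorem \ref{th:main} and the bound $|P(x,y)|\le Cw(x-y)$.
\begin{enumerate}
\item If $s>\frac{d+1}2$, every such projector has an orthonormal basis with
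\begin{equation}\label{eq:lossless}
|\psi_j(x)|\le C'w(x-a_j)\qquad\text{for all $j$ and almost all $x$}.
\end{equation}
\item If $s\le\frac{d+1}2$ and $d\ge2$, there is such a projector for which no orthonormal basis satisfies \eqref{eq:lossless}, whatever the centers and the constant $C'$.
\end{enumerate}
\end{theorem}

In particular, one cannot take $\gamma'=\gamma$ in Theorem \ref{th:main}. The counterexample can be chosen so that $PXP$ has uniform spectral gaps.

In two dimensions, the theorem of Bols turns \eqref{eq:moment} into a topological condition. For Schr\"odinger operators this leads to an explicit rate, which depends only on the edges of the gap.

\begin{theorem}\label{th:2d}
Let $d=2$.
\begin{enumerate}
\item An orthogonal projector satisfying \eqref{eq:P} has a basis with properties (1) and (2) of Theorem \ref{th:main} if and only if its Chern number $\Ch(P)$ is zero.
\item Let $H=(-i\nabla+A)^2+V$ with real $A\in L^4_{\rm loc}$, $\operatorname{div}A\in L^2_{\rm loc}$ and $0\le V\in L^2_{\rm uloc}$. Suppose that $H$ has no spectrum in $(\lambda_-,\lambda_+)$, where $0<\lambda_-<\lambda_+$, and let $P$ be its spectral projector for $[0,\lambda_-]$. If $\Ch(P)=0$, then $\range(P)$ has an orthonormal basis such that
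\[
\sup_j\int e^{2\gamma'|x-a_j|}|\psi_j(x)|^2\,dx<\infty\qquad\text{for all }\gamma'<\frac{\lambda_+-\lambda_-}{4\sqrt{\lambda_-}} .
\]
\end{enumerate}
\end{theorem}

The proofs of Theorems \ref{th:main} and \ref{th:end} do not depend on \cite{Bols} or \cite{SWL}.

\subsection{Outlook}\label{sec:outlook}
Two questions are left open.
\begin{enumerate}
\item For $d\ge2$ and $s\le(d+1)/2$, the loss in passing from $P$ to a basis is subexponential and can be unbounded. Is it at most polynomial?
\item Is the optimal rate attained by a basis which is easy to compute?
\end{enumerate}
Concerning (2), our proof gives existence and not a practical algorithm. We do not claim that the $\psi_j$ are eigenfunctions of projected position operators, as the functions in \cite{SWL} are, or that they minimize the quadratic spread.

\subsection{Previous Works on the decay of Wannier functions}\label{sec:previous}
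For one-dimensional crystals, the rate was identified by Kohn \cite{Kohn} and the power-law prefactors by He and Vanderbilt \cite{HV}. For crystals in higher dimensions, the Oka principle is used in \cite{Pan}. Marzari and Vanderbilt \cite{MV} conjectured that spread minimizers decay like the band projector, and this motivated \cite{CNN}, where the behavior at the critical exponent is left open. That localized bases force the Chern number to vanish without periodicity was proved in \cite{MMP,LS2}.

Several of our tools are borrowed. The truncation estimate under the condition $\sigma>d/2$ is due to Rossi and Panati \cite{RP}. The rest of Section \ref{sec:start} is L\"owdin orthonormalization, which is also used in \cite{Bols}. Lemma \ref{lem:oka} is a version of Bost's theorem \cite{Bost}. We prove it in full, by Cartan's gluing method \cite{Car}, because we need it for real algebras and with an approximation statement. The fixed point equation in Section \ref{sec:ortho} is familiar from Wiener--Hopf theory; see \cite{KSW} for the decay of Cholesky factors. The use of estimates like \eqref{eq:tame} to control power series goes back to Brandenburg \cite{Bra}. The bound on $\Omega(P)$ in Section \ref{sec:2d} is a Combes--Thomas estimate in the form introduced in \cite{BCH}.

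\section{Notation and Conventions}\label{sec:notation}

We write $\la x\ra=1+|x|$, $\B_\rho=\{\xi\in\R^d:|\xi|\le\rho\}$, and $e_1,\dots,e_d$ for the coordinate vectors. The letter $C$ denotes constants which may change from line to line. The letters $K$ and $L$, with or without decorations, denote non-empty compact convex subsets of $\R^d$, of any dimension. We put $h_K(n)=\max_{\xi\in K}\xi\cdot n$, and call $K$ \emph{symmetric} if $K=-K$.

A \emph{graded algebra} is a family $E=(E_n)_{n\in\Z^d}$ of real Banach spaces with associative bilinear products $E_m\times E_n\to E_{m+n}$ satisfying $\|ab\|\le\|a\|\|b\|$. We let $E(K)$ be the space of formal sums $a=\sum_na_n$, with $a_n\in E_n$, such that
\[
\|a\|_K:=\sum_n\|a_n\|\,e^{h_K(n)}<\infty .
\]
It is a Banach algebra because $h_K$ is subadditive. When $K=\{\xi\}$ we write $E(\xi)$ and $\|a\|_\xi$. Four elementary facts will be used throughout.
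\begin{itemize}
\item[(E1)] Finite sums are dense in $E(K)$. If $K'\subseteq K$, then $E(K)\subseteq E(K')$ and $\|a\|_{K'}\le\|a\|_K$.
\item[(E2)] If $K^1\supseteq K^2\supseteq\cdots$ have intersection $\{\xi\}$ and $a\in E(K^1)$, then $\|a\|_{K^i}\to\|a\|_\xi$.
\item[(E3)] The tilt $\theta_va=\sum_ne^{-v\cdot n}a_n$ is an isometric algebra isomorphism from $E(K)$ onto $E(K+v)$. For $a\in E(K)$, the map $v\mapsto\theta_va\in E(K')$ is continuous on $\{v:K'\subseteq K+v\}$.
\item[(E4)] If $K=K_1\cup K_2$ and $K_0=K_1\cap K_2$, then
\[
h_K=\max(h_{K_1},h_{K_2}),\qquad h_{K_0}=\min(h_{K_1},h_{K_2}).
\]
In particular $E(K)=E(K_1)\cap E(K_2)$.
\end{itemize}
The limits in (E2) and (E3) follow from dominated convergence. For the second identity in (E4), choose a maximizer of $\xi\cdot n$ in each of $K_1$ and $K_2$. The segment between them is connected and lies in $K_1\cup K_2$, so it meets $K_0$.

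The main example comes from a Hilbert space with mutually orthogonal projectors $(\chi_m)_{m\in\Z^d}$ whose sum is the identity. On $L^2(\R^d)$, $\chi_m$ is the indicator function of the cube $m+[-\frac12,\frac12)^d$. Let $\cE_n$ be the space of bounded operators with $T\chi_m=\chi_{m+n}T$ for all $m$. Every bounded operator $T$ has diagonals
\[
T_n=\sum_m\chi_{m+n}T\chi_m\in\cE_n,\qquad \|T_n\|=\sup_m\|\chi_{m+n}T\chi_m\|\le\|T\|.
\]
If $0\in K$, we identify the elements of $\cE(K)$ with operators. The adjoint maps $\cE(K)$ isometrically onto $\cE(-K)$.

Finally we recall two formulas, valid in any unital Banach $*$-algebra of operators whose norm dominates the operator norm. The square roots are defined by the binomial series. If $T=T^*$ and $T^2-T$ has norm less than $\frac14$, then
\begin{equation}\label{eq:round}
\Theta(T)=\tfrac12+(T-\tfrac12)\bigl(1+4(T^2-T)\bigr)^{-1/2}
\end{equation}
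is the spectral projector of $T$ for $(\frac12,\infty)$. It belongs to the algebra and depends continuously on $T$. If $P,P'$ are orthogonal projectors and $P-P'$ has norm less than $1$, then
\begin{equation}\label{eq:nagy}
U=\bigl(PP'+(1-P)(1-P')\bigr)\bigl(1-(P-P')^2\bigr)^{-1/2}
\end{equation}
is a unitary element of the algebra with $UP'U^*=P$ \cite[Sections I.4.6 and I.6.8]{Kato}.

\section{Precise Statement of Main Theorem}\label{sec:precise}

\begin{definition}[Decay region]\label{def:region}
Let $P$ be an orthogonal projector satisfying \eqref{eq:P}. Its decay region $\Omega(P)$ is the interior of the set $\{\xi:\sup_ne^{\xi\cdot n}\|P_n\|<\infty\}$.
\end{definition}

The region $\Omega(P)$ is convex and symmetric, and it contains $\{|\xi|<\gamma\}$. If $\xi\in\Omega(P)$, the bounds at the nearby points $\xi\pm\epsilon e_i$ show that $\|P\|_\xi<\infty$. Summing over vertices, we get $P\in\cE(K)$ for every polytope $K\subset\Omega(P)$.

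\begin{assumption}[Localizability]\label{as:loc}
The space $\range(P)$ has an orthonormal basis $\{\varphi_j\}_{j\in\cJ}$ with centers $a_j$ satisfying \eqref{eq:moment}.
\end{assumption}

We now encode bases as operators. Let $m_j\in\Z^d$ label the cube containing $a_j$. Put $\cK=L^2(\R^d)\oplus\ell^2(\cJ)$, and let $\chi_m$ act on the second summand as the indicator of $\{j:m_j=m\}$. Let $Q\in\cE_0$ be the projector onto $\ell^2(\cJ)$, and extend $P$ by zero. Define $\Phi$ by $\Phi=\Phi Q$ and $\Phi\delta_j=\varphi_j$. For symmetric $K$, set
\[
\cW_P(K)=\{W\in\cE(K):W^*W=Q,\ WW^*=P\}.
\]
If $W\in\cW_P(K)$, the functions $\psi_j=W\delta_j$ form an orthonormal basis of $\range(P)$, and
\begin{equation}\label{eq:columns}
\|\chi_m\psi_j\|\le\|W_{m-m_j}\|.
\end{equation}

The first lemma solves the problem at $\xi=0$.

\begin{lemma}\label{lem:start}
Let $P$ satisfy \eqref{eq:P} and Assumption \ref{as:loc}. Then the number of centers in a unit cube is uniformly bounded, and $\Phi$ is a limit in operator norm of elements of $\cW_P(\{0\})$.
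\end{lemma}

For a graded algebra $E$, let $G(K)$ be the group of invertible elements of the form $1+a$, with $a\in E(K)$, where $1$ is an adjoined unit. If $E(K)$ has a unit of its own, $G(K)$ is identified with its group of invertible elements. Two idempotents $p,q$ are \emph{equivalent over $K$} if there are $Y\in pE(K)q$ and $Y'\in qE(K)p$ with $YY'=p$ and $Y'Y=q$.

\begin{lemma}[Oka principle]\label{lem:oka}
Let $E$ be any graded algebra.
\begin{enumerate}
\item If $K'\subseteq K$, then $G(K)$ is dense in $G(K')$.
\item Let $0\in K$, and let $p\in E(K)$ and $q\in E_0$ be idempotents. If they are equivalent over $\{0\}$, they are equivalent over $K$.
\end{enumerate}
\end{lemma}

This lemma ignores orthogonality. The third lemma restores it.

\begin{lemma}\label{lem:ortho}
Let $K'\subseteq K$ be symmetric, with $K'$ a polytope (possibly $\{0\}$). For any orthogonal projector $P\in\cE(K)$, the set $\cW_P(K)$ is dense in $\cW_P(K')$ for the norm $\|\cdot\|_{K'}$.
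\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose a dense sequence $(\xi_k)$ in $\Omega(P)$. Let $K^0=\{0\}$, and let $K^k$ be the convex hull of $\pm\xi_1,\dots,\pm\xi_k$. Every compact subset of $\Omega(P)$ lies in some $K^k$. Lemmas \ref{lem:start} and \ref{lem:ortho} provide $W^{(k)}\in\cW_P(K^k)$ with
\[
\|W^{(0)}-\Phi\|\le\varepsilon/2,\qquad\|W^{(k+1)}-W^{(k)}\|_{K^k}\le2^{-k-2}\varepsilon .
\]
For each $l$, the sequence $(W^{(k)})_{k\ge l}$ converges in $\cE(K^l)$. The limit $W$ does not depend on $l$, belongs to every $\cW_P(K^l)$, and satisfies $\|W-\Phi\|\le\varepsilon$. Put $\psi_j=W\delta_j$.

Since $W\in\cE([-\xi,\xi])$ for $\xi\in\Omega(P)$, property (2) follows from \eqref{eq:columns}. For $0<\gamma'<\gamma$ we have $W\in\cE(\B_{\gamma'})$. Using $\psi_j=P\psi_j$, we obtain
\[
|\psi_j(x)|\le C\sum_me^{-\gamma|x-m|}\|\chi_m\psi_j\|\le C\sum_me^{-\gamma|x-m|-\gamma'|m-a_j|}\le Ce^{-\gamma'|x-a_j|},
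\]
which is property (1).

For optimality, let a basis satisfy \eqref{eq:directional} on an open set $\Omega$, and let $\xi\in\Omega$. The bounds at the points $\xi\pm\epsilon e_i$ give
\[
\|\chi_m\psi_j\|\le Ce^{-|\xi\cdot(m-a_j)|-\epsilon'|m-a_j|}
\]
for some $\epsilon'>0$. By Lemma \ref{lem:start} the centers have bounded density. Hence
\[
\|\chi_mP\chi_{m'}\|\le\sum_j\|\chi_m\psi_j\|\,\|\chi_{m'}\psi_j\|\le Ce^{-|\xi\cdot(m-m')|}.
\]
As $\Omega$ is open, this shows $\Omega\subseteq\Omega(P)$.
\end{proof}

\section{Proof that the initial basis can be made summable (Lemma \ref{lem:start})}\label{sec:start}

By \eqref{eq:P}, $\sum_j\|\chi_m\varphi_j\|^2=\|\chi_mP\|_{HS}^2\le C$ for all $m$. By \eqref{eq:moment}, each $\varphi_j$ has half of its mass within a fixed distance of $a_j$. Together these bound the number of centers in a cube.

Let $\Phi^{(r)}=\sum_{|n|\le r}\Phi_n$. For $f\in L^2(\R^d)$, the Cauchy--Schwarz inequality and \eqref{eq:moment} give
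\[
\|(\Phi-\Phi^{(r)})^*f\|^2\le C\sum_j\sum_{|m-m_j|>r}\la m-m_j\ra^{-2\sigma}\|\chi_mf\|^2\le Cr^{d-2\sigma}\|f\|^2 .
\]
So $Y=P\Phi^{(r)}\in\cE(\B_{\gamma/2})$ tends to $\Phi$ in operator norm as $r\to\infty$. Take $r$ so large that $\Phi^*Y$ is invertible on $\ell^2(\cJ)$ and that $c=Y^*Y-Q$ satisfies $\|c\|\le\frac14$. Since $Y=\Phi\Phi^*Y$, we have $\range(Y)=\range(P)$.

By (E3) there is $\epsilon>0$ such that $\|\theta_vc\|\le\|c\|+\|\theta_vc-c\|_0\le\frac12$ for $|v|\le\epsilon$. Then $e^{-v\cdot n}\|(c^k)_n\|\le\|(\theta_vc)^k\|\le2^{-k}$, and so $\|(c^k)_n\|\le2^{-k}e^{-\epsilon|n|}$. The binomial series for $(Q+c)^{-1/2}$ on $\ell^2(\cJ)$ therefore converges in $\cE(0)$. The operator $Y(Q+c)^{-1/2}$ lies in $\cW_P(\{0\})$, and it tends to $\Phi$ in operator norm as $r\to\infty$. \qed

\section{Proof of the Oka principle (Lemma \ref{lem:oka})}\label{sec:oka}

Let $G_0(K)$ be the connected component of $1$ in $G(K)$. As in any real Banach algebra, it is an open subgroup, it contains $1+a$ when $\|a\|_K<1$, and it consists of the finite products of exponentials $e^a$ with $a\in E(K)$. Approximating the exponents by finite sums, we see that
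\begin{equation}\label{eq:runge0}
G_0(K)\text{ is dense in }G_0(K')\text{ whenever }K'\subseteq K.
\end{equation}

\subsection{Splitting, extension and bisection}

\begin{lemma}\label{lem:split}
If $K=K_1\cup K_2$ and $K_0=K_1\cap K_2$, then
\[
G(K)=G(K_1)\cap G(K_2),\qquad G_0(K_0)=G_0(K_1)\,G_0(K_2).
\]
\end{lemma}

\begin{proof}
The first identity follows from (E4) and the uniqueness of inverses over $K_0$. For the second, by \eqref{eq:runge0} it suffices to factor $1+c$ when $\|c\|_{K_0}<\frac12$.

Let $\pi$ be the map which keeps the terms $a_n$ with $h_{K_1}(n)\le h_{K_2}(n)$ and deletes the others. By (E4),
\[
\|\pi a\|_{K_1}=\|\pi a\|_{K_0},\qquad\|a-\pi a\|_{K_2}=\|a-\pi a\|_{K_0}.
\]
The contraction principle gives $a\in E(K_0)$ with $a=-\pi(c+ac)$, and $\|a\|_{K_1}<1$. Put $b=(1-\pi)(c+ac)$. Then $\|b\|_{K_2}<1$ and $(1+a)(1+c)=1+b$.
\end{proof}

\begin{lemma}\label{lem:extend}
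If $\xi\in K$, then $G(\xi)=G(K)\,G_0(\xi)$.
\end{lemma}

\begin{proof}
Let $g\in G(\xi)$. Choose finite sums $f,f'$ so close to $g,g^{-1}$ that $f\in gG_0(\xi)$, $\|ff'-1\|_\xi<1$ and $\|f'f-1\|_\xi<1$. By (E2), $f\in G(L)$ for a small box $L$ centered at $\xi$.

We show that the box can be doubled across any face without changing the coset $fG_0(\xi)$. Let $L+v$ be the adjacent translate, and let $L_0=L\cap(L+v)$ be the common face. Since $L_0\subseteq L+tv$ for $0\le t\le1$, (E3) shows that $\theta_{tv}f$ is a continuous path in $G(L_0)$. Thus $f^{-1}\theta_vf\in G_0(L_0)$. By Lemma \ref{lem:split} it equals $g_1g_2$ with $g_1\in G_0(L)$ and $g_2\in G_0(L+v)$. Then
\[
fg_1=(\theta_vf)g_2^{-1}\in G(L)\cap G(L+v)=G\bigl(L\cup(L+v)\bigr),
\]
and $g_1\in G_0(\xi)$. After finitely many doublings the box contains $K$.
\end{proof}

\begin{lemma}\label{lem:bisect}
Consider a property of the non-empty compact convex subsets of $K$, and suppose the following.
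\begin{itemize}
\item[(a)] Every decreasing sequence of such sets whose intersection is a point has a member with the property.
\item[(b)] If a hyperplane cuts $L\subseteq K$ into closed halves $L_1,L_2$ which have the property, and $L_0=L_1\cap L_2$ has smaller dimension than $L$, then $L$ has the property.
\end{itemize}
Then $K$ has the property.
\end{lemma}

\begin{proof}
By (a), a set without the property is not a point. Cut it at the middle of its longest coordinate projection. By (b), one of the halves lacks the property. If $K$ lacked it, repeating this step would give a decreasing sequence with diameters tending to zero, contradicting (a).
\end{proof}

\subsection{Invertible elements}

\begin{lemma}\label{lem:groups}
For every graded algebra and every $K$, the following hold.
\begin{itemize}
\item[(i)] $G(K)\cap G_0(\xi)=G_0(K)$ for all $\xi\in K$.
\item[(ii)] $G(K)=G(L)\,G_0(K)$ for all $L\supseteq K$.
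\item[(iii)] $G(K)=G(L_1)\,G(L_2)$ whenever $K=L_1\cap L_2$ and $L_1\cup L_2$ is convex.
\end{itemize}
\end{lemma}

\begin{proof}
For a given algebra and a given $K$, (i) and Lemma \ref{lem:extend} imply (ii). Next, (ii) with $L=L_1$ and Lemma \ref{lem:split} imply (iii). We prove (i) by induction on $\dim K$, for all graded algebras simultaneously. It is trivial when $K$ is a point.

Let $g\in G(K)\cap G_0(\xi)$. By (E3), $\eta\mapsto\theta_{-\eta}g$ is a continuous map from $K$ to $G(0)$. Its value at $\xi$ lies in $G_0(0)$, so $g\in G_0(\eta)$ for every $\eta\in K$. We apply Lemma \ref{lem:bisect} to the property ``$g\in G_0(L)$''.

For (a), let $K^i$ decrease to $\{\eta\}$. By \eqref{eq:runge0} there is $f\in G_0(K)$ with $\|f^{-1}g-1\|_\eta<1$. By (E2) the same inequality holds over $K^i$ for large $i$, and then $g\in G_0(K^i)$.

For (b), introduce the graded algebras of paths and of loops, with the supremum norm:
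\[
I_n=\{f\in C([0,1],E_n):f(0)=0\},\qquad S_n=\{f\in I_n:f(1)=0\}.
\]
Denote their groups by $G^I$ and $G^S$. An element lies in $G_0(L)$ if and only if it is the value at $t=1$ of an element of $G^I(L)$. In one direction, use the path $e^{ta}e^{tb}\cdots$ attached to a product $e^ae^b\cdots$. In the other, an element of $G^I(L)$ is a continuous path in $G(L)$ by dominated convergence.

Choose $f_1\in G^I(L_1)$ and $f_2\in G^I(L_2)$ which end at $g$. Then $f_1^{-1}f_2\in G^S(L_0)$. Since $\dim L_0<\dim K$, the induction hypothesis gives (iii) for $S$ and $L_0$. So $f_1^{-1}f_2=g_1g_2$ with $g_i\in G^S(L_i)$. The element $f_1g_1=f_2g_2^{-1}$ lies in $G^I(L_1)\cap G^I(L_2)=G^I(L)$ and ends at $g$. Hence $g\in G_0(L)$.
\end{proof}

Part (1) of Lemma \ref{lem:oka} follows from Lemma \ref{lem:groups}(ii) and \eqref{eq:runge0}.

\subsection{Idempotents}
We turn to part (2). Sufficiently close idempotents $e,f$ in a Banach algebra are equivalent, since the invertible element $ef+(1-e)(1-f)$ intertwines them. The idempotents $\theta_{-\eta}p\in E(0)$ depend continuously on $\eta\in K$, so all of them are equivalent to $q$ over $\{0\}$. Since $\theta_\eta q=q$, it follows that $p$ and $q$ are equivalent over $\{\eta\}$ for every $\eta\in K$. We apply Lemma \ref{lem:bisect} to the property ``$p$ and $q$ are equivalent over $L$''.

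For (a), let $K^i$ decrease to $\{\eta\}$. Approximate the two elements implementing the equivalence over $\{\eta\}$ by finite sums $f,f'$, and put $Y=pfq$ and $Z=qf'p$. We can arrange that $\|YZ-p\|_\eta<1$ and $\|ZY-q\|_\eta<1$. By (E2) these inequalities hold over $K^i$ for large $i$. Then $YZ$ is invertible in $pE(K^i)p$ and $ZY$ is invertible in $qE(K^i)q$. Thus $Y$ has a right inverse and a left inverse in $qE(K^i)p$. They coincide, and give an equivalence over $K^i$.

For (b), let $(Y_i,Y_i')$ be equivalences over $L_i$ for $i=1,2$. The element $Y_1'Y_2$ is invertible in $qE(L_0)q$. Because $q\in E_0$, the spaces $qE_nq$ form a graded algebra. Lemma \ref{lem:groups}(iii) gives $Y_1'Y_2=g_1g_2$ with $g_i$ invertible in $qE(L_i)q$. The elements
\[
Y=Y_1g_1=Y_2g_2^{-1},\qquad Y'=g_1^{-1}Y_1'=g_2Y_2'
\]
lie in $E(L)$ by (E4), and they form an equivalence over $L$. \qed

\section{Proof that orthonormalization can keep the rate (Lemma \ref{lem:ortho})}\label{sec:ortho}

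A symmetric polytope is an intersection of finitely many slabs $\{|e\cdot\xi|\le b\}$, with $e\in\R^d$ and $b\ge0$. Imposing these one at a time, we may assume that
\[
K'=\{\xi\in K:|e\cdot\xi|\le b\},
\]
where $K'$ need no longer be a polytope. Put $K_\pm=\{\xi\in K:\pm e\cdot\xi\ge-b\}$. Then $K_+\cup K_-=K$, $K_+\cap K_-=K'$ and $K_-=-K_+$. In this section $E$ denotes the graded algebra $(Q\cE_nQ)$, whose unit is $Q$.

\subsubsection*{A basis which is almost orthonormal over $K'$}
Let $W'\in\cW_P(K')$. Then $P$ and $Q$ are equivalent over $\{0\}$, so Lemma \ref{lem:oka}(2) gives an equivalence $(Y,Y')$ over $K$. The element $Y'W'$ is invertible in $E(K')$. By Lemma \ref{lem:oka}(1) it is a limit in $E(K')$ of invertible elements $g$ of $E(K)$. Since $YY'W'=W'$, replacing $(Y,Y')$ by $(Yg,g^{-1}Y')$ makes $\|Y-W'\|_{K'}$ as small as we wish.

The Gram matrix $S=Y^*Y$ is invertible in $E(K)$, with inverse $Y'Y'^*$. Write $S=Q+c$. Then $c=c^*$, and $\delta=\|c\|_{K'}$ is as small as we wish. We assume $\delta\le\frac18$.

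\subsubsection*{Factoring the Gram matrix}
Let $\mu(n)$ equal $1$, $\frac12$ or $0$ according as $h_{K_+}(n)$ is less than, equal to or greater than $h_{K_-}(n)$. Put $\pi a=\sum_n\mu(n)a_n$. Since $h_{K_-}(n)=h_{K_+}(-n)$, we have $\mu(n)+\mu(-n)=1$. Together with (E4), this gives
\[
\pi a+(\pi a)^*=a\quad\text{if }a=a^*,\qquad\|\pi a\|_{K_+}=\|\pi a\|_{K'}\le\|a\|_{K'} .
\]
The map $a\mapsto\pi(c-a^*a)$ sends the ball $\{\|a\|_{K'}\le2\delta\}$ of $E(K')$ into itself, with Lipschitz constant at most $4\delta\le\frac12$. Let $a$ be its fixed point, and put $B=Q+a$. Then $a+a^*=c-a^*a$, that is,
\[
B^*B=S .
\]

\subsubsection*{Reflection}
Since $\|a\|_{K_+}\le2\delta<1$, the element $B$ is invertible in $E(K_+)$. Hence $B^*$ is invertible in $E(K_-)$. The identity $B=(B^*)^{-1}S$ now shows that $B$ also belongs to $E(K_-)$ and is invertible there. By Lemma \ref{lem:split}, $B$ is an invertible element of $E(K)$.

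Put $W=YB^{-1}\in\cE(K)$. Then $W^*W=Q$ and $\range(W)=\range(P)$, so $W\in\cW_P(K)$. Finally, $\|B-Q\|_{K'}\le2\delta$, so $W\to W'$ in $\cE(K')$ as $Y\to W'$. \qed

\section{Proof that nothing is lost when $s>(d+1)/2$ (Theorem \ref{th:end}(1))}\label{sec:above}

In this section and the next we use the norms
\[
[T]=\sup_n\frac{\|T_n\|}{w(n)},\qquad|T|_\rho=\sup_{|\xi|\le\rho}\|T\|_\xi .
\]
The operators with $|T|_\rho<\infty$ form a Banach $*$-algebra, and they satisfy $\|T_n\|\le|T|_\rho\,e^{-\rho|n|}$. For every $s\ge0$ we have
\begin{equation}\label{eq:tame}
[T^{(1)}\cdots T^{(k)}]\le k^s\sum_{i=1}^k[T^{(i)}]\prod_{l\ne i}|T^{(l)}|_\gamma .
\end{equation}
To see this, fix $n$ and choose $\xi$ with $|\xi|=\gamma$ and $\xi\cdot n=\gamma|n|$. Whenever $n^{(1)}+\dots+n^{(k)}=n$, there is an $i$ with $|n^{(i)}|\ge|n|/k$. For this $i$,
\[
w(n^{(i)})\le k^s\la n\ra^{-s}e^{-\xi\cdot n^{(i)}}=k^sw(n)\prod_{l\ne i}e^{\xi\cdot n^{(l)}} .
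\]
Summing over $i$ and the remaining $n^{(l)}$ gives \eqref{eq:tame}.

Now let $s>(d+1)/2$. For $|\xi|\le\gamma$ and $t\ge1$, the average of $e^{\xi\cdot x}$ over the sphere $|x|=t$ is at most $Ce^{\gamma t}t^{-(d-1)/2}$. Comparing sums with integrals, we find
\[
\sup_{|\xi|\le\gamma}\sum_{|n|>r}w(n)e^{\xi\cdot n}\le C\int_{r-\sqrt d}^\infty t^{(d-1)/2-s}\,dt\longrightarrow0\qquad(r\to\infty).
\]
Since $[P]<\infty$, it follows that $|P|_\gamma<\infty$, and that the self-adjoint truncations $T=\sum_{|n|\le r}P_n$ converge to $P$ in the norm $|\cdot|_\gamma$.

Fix $r$ so large that $|T^2-T|_\gamma<\frac14$ and that $P'=\Theta(T)$ satisfies $|P-P'|_\gamma<1$. Because $T^2-T$ is a finite sum, $|T^2-T|_\rho<\frac14$ for some $\rho>\gamma$. By \eqref{eq:round}, $|P'|_\rho<\infty$. Hence $[P']<\infty$, and $P'\in\cE(\B_{\rho'})$ for $\gamma<\rho'<\rho$.

Let $U$ be the unitary \eqref{eq:nagy}, so that $|U|_\gamma<\infty$. By \eqref{eq:tame},
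\[
[(P-P')^k]\le k^{s+1}[P-P']\,|P-P'|_\gamma^{k-1}.
\]
The series defining $U$ therefore converges in the norm $[\,\cdot\,]$ as well, and $[U]<\infty$.

By Lemma \ref{lem:start}, the set $\cW_{P'}(\{0\})=U^*\cW_P(\{0\})$ is not empty. Lemma \ref{lem:ortho}, applied to $P'$, gives $W'\in\cW_{P'}(\B_{\rho'})$. Then $W=UW'$ lies in $\cW_P(\{0\})$, and $[W]<\infty$ by \eqref{eq:tame}. For $\psi_j=W\delta_j=P\psi_j$, the bound \eqref{eq:columns} yields
\[
|\psi_j(x)|\le C\sum_mw(x-m)\,w(m-m_j)\le Cw(x-a_j).
\]
The last step is \eqref{eq:tame} for two copies of the operator of convolution with $w$ on $\ell^2(\Z^d)$. \qed

\section{A counterexample when $s\le(d+1)/2$ (Theorem \ref{th:end}(2))}\label{sec:below}

We work in $\ell^2(\Z^d)$, which is embedded in $L^2(\R^d)$ by sending $\delta_m$ to the function $\chi_m$. Since $w$ changes by a bounded factor under bounded shifts, bounds by multiples of $w$ are equivalent in the two pictures. Here $[T]=\sup_{x,y}|T(x,y)|/w(x-y)$.

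Fix $\kappa>0$ with $2\kappa\sum_nw(n)e^{\gamma|n|/2}<1$. We will construct an orthogonal projector $P$ and a diagonal projector $\widehat D$ with
\begin{equation}\label{eq:close}
[P-\widehat D]\le2\kappa .
\end{equation}
Then $\|P-\widehat D\|_{\B_{\gamma/2}}<1$, and the unitary $U$ of \eqref{eq:nagy} carries the standard basis of $\range(\widehat D)$ to an exponentially localized basis of $\range(P)$. So $P$ belongs to the class considered in Theorem \ref{th:end}. Moreover $\|X_1U-UX_1\|=O(\kappa)$, so the spectrum of $PX_1P$ lies within $O(\kappa)$ of $\Z$. For small $\kappa$ it has uniform gaps in the sense of \cite{SWL}.

The construction starts from two vectors $u,v$, dominated by opposite exponentials, whose inner product is much larger than the dimension of the space containing them. Two distant sites then record the coefficients of $u$ and $v$ in any orthonormal basis. The bound \eqref{eq:lossless} at those sites makes the coefficients too small for Parseval's identity.

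\subsection{Two vectors with a large overlap}

\begin{lemma}\label{lem:gadget}
For every integer $M\ge1$ there are a non-zero finite-dimensional space $\cY$ of finitely supported vectors, with orthogonal projector $R$, a diagonal projector $D$ of finite rank, and real vectors $u,v\in\cY$, such that
\[
[R-D]\le\kappa,\qquad|u(x)|\le e^{\gamma x_1},\qquad|v(x)|\le e^{-\gamma x_1},\qquad\la u,v\ra\ge\tfrac M4\dim\cY .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=(M+2)\Z^d$ and $\Gamma_+=\{n\in\Gamma:n_1\ge1,\ n_2^2+\dots+n_d^2\le n_1\}$. On $\Gamma_+$ we have $|n|\le n_1+\frac12$. The number of points of $\Gamma_+$ with a given first coordinate $n_1\in(M+2)\mathbb N$ grows like $n_1^{(d-1)/2}$. Since $s\le(d+1)/2$, it follows that
\[
\sum_{n\in\Gamma_+}w(n)e^{\gamma n_1}=\infty .
\]
Given $0<\epsilon<1$, we can therefore choose a finitely supported function $t$ on $\Gamma_+$ with
\[
0\le t\le\epsilon w,\qquad\sum_nt(n)e^{\gamma n_1}=1 .
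\]

Let $F\subset\Gamma$ be finite, and let $D$ be the indicator of $F\cup(F+e_2)$. For $m\in\Gamma$ put $\phi_m=\sum_{i=2}^{M+1}\delta_{m+ie_2}$. Define
\[
T^+\delta_m=\sum_nt(n)\phi_{m+n},\qquad T^-\delta_{m+e_2}=\sum_nt(n)\phi_{m-n}\qquad(m\in F),
\]
and let $T^+$ and $T^-$ vanish on all other basis vectors. The operator $T=T^++T^-$ satisfies $T=(1-D)TD$. Let $\cY=(1+T)\range(D)$ be its graph, so that $\dim\cY=2|F|$.

We first estimate $R-D$. The implied constants below may depend on $M$, but not on $\epsilon$, $t$ or $F$. For $|\xi|\le\gamma$ put $\tau(\xi)=\sum_nt(n)e^{\xi\cdot n}$. Then $\tau(\xi)\le e^{\gamma/2}$. If $\xi_1\le0$, we have the better bound
\[
\tau(\xi)\le\epsilon\sum_ne^{-\gamma|n|+\gamma\sqrt{|n|}}=O(\epsilon).
\]
Now $\|T^\pm\|_\xi\le C\tau(\pm\xi)$ and $TT^*=T^+(T^+)^*+T^-(T^-)^*$, so $\|TT^*\|_\xi\le C\tau(\xi)\tau(-\xi)$. Hence
\[
[T]=O(\epsilon),\qquad|T|_\gamma=O(1),\qquad|TT^*|_\gamma=O(\epsilon).
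\]
By \eqref{eq:tame}, both $[TT^*]$ and $[T^*T]$ are $O(\epsilon)$. For small $\epsilon$, the Neumann series and \eqref{eq:tame} show that $Z=(1+TT^*)^{-1}-1$ satisfies $|Z|_\gamma+[Z]=O(\epsilon)$.

The space $\cY^\perp$ is the range of $N=1-D-T^*$, and $N^*N=1-D+TT^*$. Thus $1-R=N(1+Z)N^*$, which means
\[
R-D=T+T^*-T^*T-NZN^* .
\]
By \eqref{eq:tame}, $[R-D]=O(\epsilon)$. We fix $\epsilon$ so that this is at most $\kappa$, and then fix $t$.

Next, put
\[
u=(1+T)\sum_{m\in F}e^{\gamma m_1}\delta_{m+e_2},\qquad v=(1+T)\sum_{m\in F}e^{-\gamma m_1}\delta_m .
\]
On the support of $\phi_k$, for $k\in\Gamma$, these vectors take the values $e^{\gamma k_1}\beta_+(k)$ and $e^{-\gamma k_1}\beta_-(k)$, where
\[
\beta_\pm(k)=\sum_{n:\,k\pm n\in F}t(n)e^{\gamma n_1}\in[0,1].
\]
This gives the pointwise bounds, and $\la u,v\ra=M\sum_k\beta_+(k)\beta_-(k)$. If $F$ is the intersection of $\Gamma$ with a large cube, then $\beta_+(k)=\beta_-(k)=1$ for at least half of the points $k\in F$.
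\end{proof}

\subsection{Construction of the projector}
Fix $M$, and let $\ell$ be a large integer. Denote by $\cY',R',D',u',v'$ the translates by $\ell e_2$ of the objects in Lemma \ref{lem:gadget}. Put
\[
u_\ell=u+u',\qquad v_\ell=v-v',\qquad z_\pm=\pm\ell^3e_1,\qquad\alpha=\kappa\,w(z_+).
\]
The second copy is there to ensure $\la u_\ell,v_\ell\ra=0$. Let $R^{M,\ell}$ be the orthogonal projector onto
\begin{equation}\label{eq:block}
\bigl\{f+\alpha\la u_\ell,f\ra\delta_{z_+}+\alpha\la v_\ell,f\ra\delta_{z_-}:f\in\cY\oplus\cY'\bigr\}.
\end{equation}
This space is obtained from $\cY\oplus\cY'$ by replacing the two orthogonal vectors $u_\ell$ and $v_\ell$ with $u_\ell+\alpha\|u_\ell\|^2\delta_{z_+}$ and $v_\ell+\alpha\|v_\ell\|^2\delta_{z_-}$.

Let $\Sigma$ be the union of the supports of $u_\ell$ and $v_\ell$. Up to transposition, the only non-zero entries of $R^{M,\ell}-R-R'$ are the following.
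\begin{itemize}
\item The entries at $(z_\pm,x)$, for $x\in\Sigma$, have modulus at most $\alpha e^{\pm\gamma x_1}$. Since $|z_\pm-x|=\ell^3\mp x_1+O(1/\ell)$, this is $(1+o(1))\kappa\,w(z_\pm-x)$ as $\ell\to\infty$.
\item The entries in $\Sigma\times\Sigma$, at $(z_+,z_+)$ and at $(z_-,z_-)$ are $O(\alpha^2)=O(e^{-2\gamma\ell^3})$. The corresponding values of $w$ are at least $e^{-C\ell}$.
\end{itemize}
Hence there is $\ell_0(M)$ such that, for $\ell\ge\ell_0(M)$, we have $[R^{M,\ell}-D-D']\le2\kappa$ and all these operators are supported in the ball of radius $2\ell^3$.

For each pair $(M,\ell)$ with $M\ge1$ and $\ell\ge\ell_0(M)$, translate $R^{M,\ell}$ by a lattice vector, in such a way that the translated balls are pairwise disjoint. Let $P$ be the direct sum of these translates. It satisfies \eqref{eq:close}.

\subsection{No basis satisfies \eqref{eq:lossless}}
Suppose that $\{\psi_j\}$ is an orthonormal basis of $\range(P)$ with $|\psi_j(x)|\le C_0w(x-a_j)$ on $\Z^d$. Fix $M$ and let $\ell\to\infty$. For each $\ell$ we use coordinates centered at the block $(M,\ell)$, and put $\cJ_\ell=\{j:|a_j|\le\ell/4\}$.

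Uniformly for $j\in\cJ_\ell$, the part of $\psi_j$ in $\{|x|>\ell/2\}$ has norm $o(1)$. By \eqref{eq:block}, the remaining part lies in $\cY$. So $\|R\psi_j\|^2\ge\frac12$ for large $\ell$, and Bessel's inequality gives
\begin{equation}\label{eq:count}
|\cJ_\ell|\le2\dim\cY .
\end{equation}

By \eqref{eq:block} again, $\psi_j(z_+)=\alpha\la u_\ell,\psi_j\ra$ and $\psi_j(z_-)=\alpha\la v_\ell,\psi_j\ra$. For $j\in\cJ_\ell$, the inequality $|z_\pm-a_j|\ge\ell^3\mp e_1\cdot a_j$ gives
\[
w(z_+-a_j)\,w(z_--a_j)\le(1+o(1))\,w(z_+)^2 .
\]
Also $\la u',\psi_j\ra$ and $\la v',\psi_j\ra$ are $o(1)$. Consequently
\begin{equation}\label{eq:each}
|\la u,\psi_j\ra\la\psi_j,v\ra|\le C_0^2\kappa^{-2}+o(1)\qquad(j\in\cJ_\ell).
\end{equation}

The sum of the left side of \eqref{eq:each} over $j\notin\cJ_\ell$ is $o(1)$, because $u$ and $v$ have fixed finite supports and the centers have bounded density by Lemma \ref{lem:start}. Finally, $\la u,Pv\ra=\la u,v\ra+o(1)$. Expanding $P$ in the basis and using \eqref{eq:count} and \eqref{eq:each}, we obtain in the limit
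\[
\tfrac M4\dim\cY\le\la u,v\ra\le2C_0^2\kappa^{-2}\dim\cY .
\]
This is false for $M>8C_0^2\kappa^{-2}$. \qed

\section{Consequences in two dimensions (Theorem \ref{th:2d})}\label{sec:2d}

\subsection{The Chern number}
Identify $\R^2$ with $\C$, and let $F$ be multiplication by $(x-a)/|x-a|$, where $a=(1+i)/2$. The Chern number $\Ch(P)$ is the Fredholm index of $PFP+1-P$. Up to sign, it is the index of the pair of projectors $(FPF^*,P)$ \cite{ASS}. The same definition applies on the lattice. We use the main theorem of Bols \cite{Bols}:

\begin{quote}
An orthogonal projector on $\ell^2(\Z^2;\C^N)$ with exponentially decaying matrix entries has an orthonormal basis satisfying $|\psi_j(x)|\le Ce^{-\mu|x-a_j|}$, for some $C,\mu>0$ and some centers $a_j$, if and only if its Chern number is zero.
\end{quote}

Let $P$ satisfy \eqref{eq:P} on $L^2(\R^2)$. We reduce to the lattice. Since $\|P\chi_m\|_{HS}\le C$, there is a projector $\Pi^{(m)}\le\chi_m$ of rank $N$ with $\|P(\chi_m-\Pi^{(m)})\|\le CN^{-1/2}$. Put $\Pi=\sum_m\Pi^{(m)}$. Then
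\[
\|(P-P\Pi)_n\|\le C\min\bigl(N^{-1/2},e^{-\gamma|n|}\bigr),
\]
so $\Pi P\Pi\to P$ in $\cE(\B_{\gamma/2})$ as $N\to\infty$. For large $N$, the projector $P'=\Theta(\Pi P\Pi)\le\Pi$ satisfies $\|P-P'\|_{\B_{\gamma/2}}<\frac13$. It acts on $\range(\Pi)\cong\ell^2(\Z^2;\C^N)$ with exponentially decaying entries. The unitary $U\in\cE(\B_{\gamma/2})$ of \eqref{eq:nagy} and its adjoint preserve exponential localization in $L^2$. So $P$ has an exponentially localized basis if and only if $P'$ does.

It remains to compare the Chern numbers. Let $F'=\sum_mF(m)\chi_m$, which restricts to the lattice version of $F$ on $\range(\Pi)$. The operators $\chi_mP$ are compact and $F-F'$ vanishes at infinity, so $(F-F')P$ is compact. For fixed $n$, $F(m+n)-F(m)\to0$ as $m\to\infty$. Hence $F'$ commutes modulo compact operators with each $P_n$, and therefore with $P$. Thus $PF'P+1-P$ is unitary modulo compact operators and has index $\Ch(P)$. Its distance from $P'F'P'+1-P'$ is at most $3\|P-P'\|<1$, so the two have the same index.

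The theorem of Bols and Theorem \ref{th:main} now give Theorem \ref{th:2d}(1). \qed

\subsection{An explicit rate}
Under the hypotheses of Theorem \ref{th:2d}(2), $H$ is essentially self-adjoint on $C_c^\infty(\R^2)$ and $P$ satisfies \eqref{eq:P} for some $\gamma>0$; see \cite[Section 4]{SWL}. By part (1), it suffices to show that $\Omega(P)$ contains the open ball of radius $\gamma_0=(\lambda_+-\lambda_-)/(4\sqrt{\lambda_-})$. The stated bound then follows from \eqref{eq:directional} at the vertices of a polytope lying between $\B_{\gamma'}$ and that ball.

Put $p=-i\nabla+A$. Since $\|pf\|^2\le\la f,Hf\ra$, the operators $H(k)=H+2k\cdot p$, for $k\in\C^2$, form a holomorphic family with the domain of $H$, and $H(k)^*=H(\bar k)$. Let $\lambda=(\lambda_++\lambda_-)/2$, and fix $0<\rho<\gamma_0$. For $f$ in the domain, write $f_-=Pf$ and $f_+=f-f_-$. If $\operatorname{Re}z=\lambda$ and $|\xi|\le\rho$, then
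\begin{align*}
\operatorname{Re}\la f_+-f_-,(H(i\xi)-z)f\ra
&\ge\tfrac12(\lambda_+-\lambda_-)\|f\|^2-4|\la f_+,\xi\cdot p\,f_-\ra|\\
&\ge2\sqrt{\lambda_-}\,(\gamma_0-\rho)\|f\|^2 .
\end{align*}
The same holds for the adjoint, so $H(i\xi)-z$ is invertible.

On the other three sides of the rectangle $[-r,\lambda]+i[-r,r]$ we have $\|p(H-z)^{-1}\|=O(r^{-1/2})$. So $H(i\xi)-z$ is invertible on the whole boundary for large $r$. The Riesz projector $P(k)$ of $H(k)$ for this contour is therefore holomorphic on a connected neighborhood of $i\B_\rho$.

For small real $k$ we have $H(k)=e^{-ik\cdot X}He^{ik\cdot X}-|k|^2$, and hence
\[
\chi_mP(k)\chi_{m'}=e^{-ik\cdot X}\chi_mP\chi_{m'}e^{ik\cdot X}.
\]
Both sides are holomorphic, so the identity holds at $k=i\xi$. This gives $\|\chi_mP\chi_{m'}\|\le Ce^{-\xi\cdot(m-m')}$ for $|\xi|\le\rho$, as required. \qed

\section{Generalization to symmetric, finite and discrete models}\label{sec:general}

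The proof of Theorem \ref{th:main} uses only sums, products, adjoints, limits and real scalars. It is therefore unchanged if the $\cE_n$ are replaced by closed real subspaces which form a graded algebra, are stable under adjoints, and contain $Q$ and the diagonals of $P$ and $\Phi$.

\subsubsection*{Symmetries}
Let $\mathcal T$ be a unitary or anti-unitary operator on $\cK$ which commutes with $P$, $Q$ and $\Phi$, and suppose that $\mathcal T\chi_m=\chi_{m+l}\mathcal T$ for a fixed $l$ and all $m$. Working with the operators which commute with $\mathcal T$, we obtain $W\mathcal T=\mathcal TW$. Thus if the $\varphi_j$ are real, or form Kramers pairs with common centers, or are permuted with their centers by the translations of $\Z^d$, the $\psi_j$ can be chosen with the same property.

\subsubsection*{Finite systems}
Take the direct sum of all systems satisfying \eqref{eq:P} and \eqref{eq:moment} with given constants, and work with the operators which preserve each summand. This shows that $C_{\gamma'}$ in Theorem \ref{th:main}(1) can be chosen to depend only on $\gamma'$, $\varepsilon$, $d$ and those constants. In particular, it does not depend on the size of a finite sample.

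\subsubsection*{Discrete models}
Embed $\ell^2(\Z^d;\C^N)$ in $L^2(\R^d)$ by dividing each unit cube into $N$ equal parts and using their normalized indicator functions. Theorems \ref{th:main}, \ref{th:end} and \ref{th:2d}(1) then hold for tight-binding models as well.

\end{document}
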